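# A spiral staircase proof of the sharp symplectic embedding of the cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelayo and Vũ Ngọc, building on work of Polterovich, Guth, and Hind–Kerman, proved that for $n\ge3$ the cylinder $B^2(1)\times\mathbb R^{2n-2}$ embeds symplectically into $B^4(\sqrt3)\times\mathbb R^{2n-4}$. We give a short, self-contained proof that embeds the whole cylinder directly at the sharp radius. The main step is polar coordinates followed by reduction modulo the hexagonal lattice. The number $3$ appears as the height of an equilateral triangle of inradius $1$. We also write such an embedding in closed form.

## 1. Introduction

Let $B^{2m}(R)$ be the open ball of radius $R$ in $\mathbb R^{2m}=\mathbb C^m$, with the form $\sum dx_j\wedge dy_j$. The symbol $\hookrightarrow$ denotes a symplectic embedding. Put

$$W=B^4(\sqrt3)\cap\big(B^2(\sqrt2)\times B^2(\sqrt2)\big).$$

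**Theorem.** *For every $n\ge3$ there is a symplectic embedding*
$$B^2(1)\times\mathbb R^{2(n-1)}\hookrightarrow W\times\mathbb R^{2(n-2)}.$$
*In particular, $B^2(1)\times\mathbb R^{2(n-1)}\hookrightarrow B^4(R)\times\mathbb R^{2(n-2)}$ for every $R\ge\sqrt3$.*

The second assertion is the main theorem of [PV2]. The assumption $n\geq 3$ is also made there, and it is necessary because $B^4(R)$ has finite volume.

### Previous results

Guth [G] showed that, for some fixed $R$, all the bounded pieces $B^2(1)\times B^{2n-2}(T)$ embed into $B^4(R)\times\mathbb R^{2n-4}$. Hind and Kerman [HK] showed that every $R>\sqrt3$ has this property and that no $R<\sqrt3$ does. They also showed that the corresponding threshold for a bidisc is $\sqrt2$. Pelayo and Vũ Ngọc embedded the whole cylinder at the threshold, for the bidisc in [PV1] and for the ball in [PV2].

The proof in [PV2] has four ingredients. Here $\Sigma$ is a punctured torus of small area.

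1. Guth's embedding of a large $4$-ball into $\Sigma\times\mathbb R^2$.
2. The Hind–Kerman embedding of $\Sigma\times B^2(1)$ into $B^4(\sqrt3+\varepsilon)$. It uses an immersion of $\Sigma$ in the plane, Moser's theorem, a cut-off Hamiltonian that removes double points, and several glued spirals.
3. A verification that both constructions depend smoothly on their parameters.
4. A limit theorem [PV1, §4], which turns a smooth family of embeddings of increasing domains into an embedding of their union.

The simplest alternative I know of is Hind's multiple folding construction [H]. It replaces ingredients 1 and 2, and embeds each compact subset of the cylinder into $W\times\mathbb R^{2n-4}$. To pass from such folding maps to the whole domain, one again appeals to smooth families and the limit theorem; see [H, §1] and [CHS, Remark 3.2].

### What is new

The proof in Section 2 uses none of the four ingredients, no folding, and no quoted embedding theorem. It has no small parameter, cut-off function, gluing or limit. A single map gives the sharp embeddings of both [PV1] and [PV2].

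Section 3, which is not needed for the theorem, gives a real-analytic embedding written in elementary functions. To my knowledge no such formula was known.

Two ideas are borrowed. The first is that a large set injects into a lattice quotient when its slices are small. This is the idea of Polterovich's lemma [G, §2], where the torus is symplectic; our tori are Lagrangian. The second is to build embeddings from cotangent lifts and action–angle coordinates, as in [T], [S] and the appendix of [G].

## 2. Proof of the theorem

It suffices to treat $n=3$ and then take the product with the identity of $\mathbb R^{2n-6}$. A symplectic map between manifolds of equal dimension is a local diffeomorphism, so it is an embedding as soon as it is injective.

**Notation.** Let $D=B^2(1)\subset\mathbb C$, and let $\langle\cdot,\cdot\rangle$ be the Euclidean inner product on $\mathbb C=\mathbb R^2$. Put

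$$e_j=e^{2\pi ij/3}\quad(j=1,2,3),\qquad \Lambda=\pi(\mathbb Ze_1+\mathbb Ze_2).$$

For integers $l,m$, the number $|le_1+me_2|^2=l^2-lm+m^2$ is an integer. Hence *every nonzero vector of $\Lambda$ has length at least $\pi$.*

We use three symplectic manifolds:

$$
\begin{aligned}
U&=\{(r,u,\theta,v)\in\mathbb R^4:\ 0<r<1,\ \ |u+iv/r|<\pi/2\},&& dr\wedge du+d\theta\wedge dv,\\
S&=\{(s,t)\in\mathbb R^2:\ |s|<1\},&& ds\wedge dt,\\
M&=\{(p,q)\in D\times(\mathbb C/\Lambda)\},&& dp_1\wedge dq_1+dp_2\wedge dq_2 .
\end{aligned}
$$

Here $p=p_1+ip_2$ and $q=q_1+iq_2$, so the form on $M$ is locally $-d\langle q,dp\rangle$. Note that $\theta$ ranges over all of $\mathbb R$. The embedding is a composition

$$D\times\mathbb R^4\ \overset{1}{\hookrightarrow}\ U\times S\ \overset{2}{\hookrightarrow}\ M\times\mathbb R^2\ \overset{3}{\hookrightarrow}\ W\times\mathbb R^2 .$$

### Step 1. Reshaping the cylinder: $D\times\mathbb R^4\hookrightarrow U\times S$

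If $f'>0$, the map $(a,b)\mapsto(f(a),\,b/f'(a))$ is injective and preserves the area form. With $f=\tanh$ it identifies $\mathbb R^2$ with the strip $S$, and so, after a rotation, also with $\mathbb R\times(-1,1)$. With

$$f(a)=\frac2\pi\int_{-1}^a\sqrt{1-c^2}\,dc \tag{1}$$

it identifies $D$ with the rectangle $Q=(0,1)\times(-\frac\pi2,\frac\pi2)$. It therefore suffices to embed $Q\times\mathbb R\times(-1,1)$ into $U$.

Let $h(r,u)=r(1-r)\cos u$. This function is positive on $Q$ and zero on $\partial Q$, so its level sets in $Q$ are compact. On $Q\times\mathbb R^2$, Hamilton's equations for the function $\theta v\log h$ are

$$(\dot r,\dot u)=\frac{\theta v}{h}\,(-\partial_u h,\ \partial_r h),\qquad \dot\theta=-\theta\log h,\qquad \dot v=v\log h .$$

Along a solution $h$ is constant. Thus $(r,u)$ stays in a compact subset of $Q$, while $\theta$ and $v$ solve linear equations with constant coefficients. So the flow exists for all time.

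The time-one map preserves $h$ and multiplies $v$ by $h$. It therefore embeds $\{|v|<1\}$ into $\{|v|<h(r,u)\}$. The latter set lies in $U$, because on it

$$|u+iv/r|\ \le\ |u|+|v|/r\ <\ |u|+\cos u\ =\ |u|+\sin\!\big(\tfrac\pi2-|u|\big)\ \le\ \tfrac\pi2 .$$

### Step 2. The spiral staircase: $U\times S\hookrightarrow M\times\mathbb R^2$

Send $(r,u,\theta,v,s,t)$ to $(p,\ q \bmod\Lambda,\ X,\ Y)$, where

$$p=re^{i\theta},\qquad q=\Big(u+i\,\frac{v-t}{r}\Big)e^{i\theta},\qquad X=s+\theta,\qquad Y=t. \tag{2}$$

Before reduction modulo $\Lambda$, this is the cotangent lift of $(r,\theta,s)\mapsto(re^{i\theta},s+\theta)$, which winds an infinitely long beam into a spiral staircase.

*The map is symplectic.* Since $dp=(dr+ir\,d\theta)e^{i\theta}$, we have

$$\langle q,dp\rangle+Y\,dX=u\,dr+(v-t)\,d\theta+t\,(ds+d\theta)=u\,dr+v\,d\theta+t\,ds .$$

Now apply $-d$ to both sides.

*The map is injective.* Suppose that two points, one written with primes, have the same image. Comparing $p$ and $Y$ gives $r=r'$, $t=t'$ and $\theta-\theta'\in2\pi\mathbb Z$. Comparing $X$ gives $|\theta-\theta'|=|s-s'|<2$. Hence $\theta=\theta'$ and $s=s'$. It follows that

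$$q-q'=\big((u+iv/r)-(u'+iv'/r)\big)\,e^{i\theta}.$$

This vector lies in $\Lambda$, and by the definition of $U$ its length is less than $\frac\pi2+\frac\pi2=\pi$. So it is zero, which gives $u=u'$ and $v=v'$.

### Step 3. A disc in a triangle: $M\hookrightarrow W$

For $(p,q)\in M$, write $q=\alpha_1e_1+\alpha_2e_2$ with $\alpha_1,\alpha_2\in\mathbb R/\pi\mathbb Z$. Put $\mu_j=1+\langle p,e_j\rangle$ for $j=1,2,3$. Since $|p|<1$ and $e_1+e_2+e_3=0$,

$$0<\mu_j<2,\qquad \mu_1+\mu_2+\mu_3=3 .$$

(The $\mu_j$ are the distances from $p$ to the sides of an equilateral triangle circumscribed about $D$.) Define

$$(w_1,w_2)=\big(\sqrt{\mu_1}\,e^{2i\alpha_1},\ \sqrt{\mu_2}\,e^{2i\alpha_2}\big)\in\mathbb C^2. \tag{3}$$

This map is smooth. It is injective, because the moduli of $w_1,w_2$ determine $p$ and their arguments determine $q\in\mathbb C/\Lambda$. It is symplectic, because the standard form pulls back to

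$$d\mu_1\wedge d\alpha_1+d\mu_2\wedge d\alpha_2=-d(\alpha_1\,d\mu_1+\alpha_2\,d\mu_2)=-d\langle q,dp\rangle .$$

Finally, $|w_j|^2=\mu_j<2$ and $|w_1|^2+|w_2|^2=3-\mu_3<3$. So the image lies in $W$, and the theorem is proved. $\qquad\blacksquare$

## 3. A closed formula

The only map above that is not given by a formula is the flow in Step 1. If we rescale on the disc, before passing to the rectangle, that flow can be replaced by a rotation.

**Proposition.** *For $(z,x_2,y_2,x_3,y_3)\in D\times\mathbb R^4$, define successively*

$$
\begin{aligned}
k&=1-|z|^2, & a+ib&=z\exp\!\big(-2i\,x_2\sinh(2y_2)/k\big),\\
r&=\frac12+\frac{a\sqrt{1-a^2}+\arcsin a}{\pi},\qquad & u&=\frac{\pi b}{2\sqrt{1-a^2}},\\
\theta&=4k^{-2}\,x_2\cosh^2y_2, & v&=\tfrac14k^2\tanh y_2,\\
s&=\tanh x_3, & t&=y_3\cosh^2x_3,
\end{aligned}
$$

*and then*

$$q_1+iq_2=\Big(u+i\,\frac{v-t}r\Big)e^{i\theta},\qquad 
w_\pm=\sqrt{1+r\cos\!\big(\theta\mp\tfrac{2\pi}3\big)}\ \exp\!\Big(2i\big(-q_1\pm q_2/\sqrt3\big)\Big).$$

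*The map $(z,x_2,y_2,x_3,y_3)\mapsto(w_+,\,w_-,\,s+\theta,\,t)$ is a real-analytic symplectic embedding of $D\times\mathbb R^4$ into $W\times\mathbb R^2$.*

*Proof.* The passage from $(r,u,\theta,v,s,t)$ to the image point is (2) followed by (3). The map $(x_3,y_3)\mapsto(s,t)$ is the identification of $\mathbb R^2$ with $S$. All the formulas are real-analytic, since $k>0$, $|a|<1$ and $0<r<1$. It remains to show that $(z,x_2,y_2)\mapsto(r,u,\theta,v)$ is a symplectic embedding into $U$.

Put $(\xi,\eta)=(x_2\cosh^2y_2,\ \tanh y_2)$. This is an area-preserving identification of $\mathbb R^2$ with $\mathbb R\times(-1,1)$. In these coordinates

$$a+ib=z\,e^{-4i\xi\eta/k},\qquad \theta=4\xi/k^2,\qquad v=k^2\eta/4 .$$

The map $(z,\xi,\eta)\mapsto(a,b,\theta,v)$ is injective: one recovers first $k=1-a^2-b^2$, then $\xi$ and $\eta$, and then $z$. It is symplectic because, with $z=x_1+iy_1$,

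$$da\wedge db=dx_1\wedge dy_1+\frac2k\,dk\wedge d(\xi\eta),\qquad 
d\theta\wedge dv=d\xi\wedge d\eta-\frac2k\,dk\wedge d(\xi\eta).$$

The map $(a,b)\mapsto(r,u)$ is the identification of $D$ with $Q$ given by (1).

To see that the image lies in $U$, note that $\pi r$ is the area of the part of $D$ with real part less than $a$. That part contains the open triangle with vertices $-1$ and $a\pm i\sqrt{1-a^2}$. Hence $\pi r\ge(1+a)\sqrt{1-a^2}$. Also $k\le1-a^2\le2(1+a)$ and $k\le 1$. Therefore

$$r\sqrt{\frac{\pi^2}4-u^2}\ =\ \frac{\pi r}{2}\sqrt{\frac{k}{1-a^2}}\ \ge\ \frac{1+a}{2}\sqrt k\ \ge\ \frac{k^2}{4}\ >\ |v| .$$

This says that $|u+iv/r|<\pi/2$. $\qquad\blacksquare$

## References

[CHS] D. Cristofaro-Gardiner, R. Hind and K. Siegel, *Higher symplectic capacities and the stabilized embedding problem for integral ellipsoids*, arXiv:2102.07895.

[G] L. Guth, *Symplectic embeddings of polydisks*, Invent. Math. 172 (2008), 477–489; arXiv:0709.1957.

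[H] R. Hind, *Some optimal embeddings of symplectic ellipsoids*, J. Topol. 8 (2015); arXiv:1409.5110.

[HK] R. Hind and E. Kerman, *New obstructions to symplectic embeddings*, Invent. Math. 196 (2014); arXiv:0906.4296.

[PV1] Á. Pelayo and S. Vũ Ngọc, *The Hofer question on intermediate symplectic capacities*, arXiv:1210.1537.

[PV2] Á. Pelayo and S. Vũ Ngọc, *Sharp symplectic embeddings of cylinders*, arXiv:1304.5250.

[S] F. Schlenk, *Embedding Problems in Symplectic Geometry*, de Gruyter Expositions in Mathematics 40, Walter de Gruyter, Berlin, 2005.

[T] L. Traynor, *Symplectic packing constructions*, J. Differential Geom. 42 (1995).
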